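# Estimating equations with o(n) parameters: root-n inference at the optimal dimension threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauss and Nagler prove asymptotic normality for the root of an estimating equation with p parameters and n observations. In regular problems their theorem needs p² = o(n). We show that a corrected root has the same limit law, with the same centering and covariance, whenever p = o(n) and the estimating function is analytic in mean square. Apart from a pilot estimator, the underlying expansion needs only second moments of one-dimensional projections. For Hölder smoothness s, the condition is p = o(n^{1−1/s}). Both thresholds are optimal among all estimators, and so are our remainder rates.

## 1. The problem and previous results

Let X₁,…,Xₙ be i.i.d. and let φ(x;θ) ∈ ℝᵖ, θ ∈ ℝᵖ, be an estimating function. The dimension, the function and the law may depend on n. Put

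$$\Phi_n(\theta)=\frac1n\sum_{i=1}^n\phi(X_i;\theta),\qquad F(\theta)=E\phi(X;\theta),\qquad F(\theta^*)=0,\qquad J=DF(\theta^*).$$

For an estimator $\check\theta$, define the remainder

$$\rho_n=\check\theta-\theta^*+J^{-1}\Phi_n(\theta^*).$$

Let Mₙ be matrices with bounded norm and a fixed number of rows. Suppose that the vectors $M_n\phi(X_i;\theta^*)$ satisfy Lindeberg's condition and that their covariance tends to Σ. If $M_nJ\rho_n=o_P(n^{-1/2})$, then

$$\sqrt n\,M_nJ(\check\theta-\theta^*)\to_d N(0,\Sigma).\tag{1}$$

We ask how large p can be. The best previous results are as follows.

- **The ordinary root.** Gauss and Nagler [1, Theorem 3 and Corollary 1] prove (1) for the root of Φₙ. In regular problems their conditions require p² = o(n), or p³ = o(n) for regression designs with only four moments. The quadratic barrier is intrinsic to this estimator [2, 3].
- **The jackknife.** Lin, Su, Mou, Ding and Wainwright [3] reach $p\le n^{2/3-\epsilon}$ for general estimating equations with exponential-type tails.
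- **Corrections of fixed order.** Bonhomme, Jochmans, Newey and Weidner [4] construct moment functions whose bias has any fixed order in the errors of pilot estimates of the nuisance parameter and the inverse Jacobian. For explicit s-smooth functionals of a mean, the threshold $n^{1-1/s}$ is known [5, 6, 7].
- **Least squares and precision matrices.** Chang and Kuchibhotla [7] obtain normality under fourth moments when p log²n = o(n). More generally, for functionals of a mean of Gevrey order 1+γ, they allow effective dimension $o(n/\log^{2+2\gamma}n)$. Higher-order influence functions reach p ≲ n/log³n for related bilinear forms [8].

## 2. Results

### Assumptions

Write |·| for the Euclidean norm. For a k-linear map T into ℝᵖ (a vector if k = 0), put

$$\|T\|=\sup|u_0^\top T[u_1,\dots,u_k]|,\qquad \|T\|_w=\sup\big(E|u_0^\top T[u_1,\dots,u_k]|^2\big)^{1/2}.$$

Both suprema run over deterministic real unit vectors. In the second, the supremum is outside the expectation.

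Fix 0 < c ≤ K. Let s ≥ 2, m = ⌈s⌉−1 and R > 0. **Condition H(s,R)** says that φ(x;·) is Cᵐ on an open convex set Θ containing θ\*, and that the following hold for all θ, θ′ ∈ Θ.

- **(H1)** The smallest singular value of J is at least c.
- **(H2)** $\|\phi(X;\theta)\|_w\le K$, and $\|D^k\phi(X;\theta)\|_w\le k!\,KR^{1-k}$ for 1 ≤ k ≤ m.
- **(H3)** $\|D^mF(\theta)-D^mF(\theta')\|\le m!\,KR^{1-s}|\theta-\theta'|^{s-m}$.

Condition (H2) gives uniform integrability, so $D^kF=ED^k\phi$ for k ≤ m. For nonlinear equations we also use a pilot.

- **(P)** Each half of the sample yields an estimator that lies in Θ with probability tending to one and has Euclidean error $O_P(\sqrt{p/n})$.

The consistency theorem of [1] supplies such pilots under its assumptions. Lemma 5 supplies them for strongly monotone equations with no further moment or dimension conditions.

### The estimator

Set

$$\alpha=\frac{c^2}{16K^2},\qquad \ell=\Big\lceil\frac{\log(n/\alpha)}{\log(1+\alpha)}\Big\rceil,\qquad L=2\ell.$$

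For a polynomial map $A(h)=\sum_{k=0}^mA_k[h,\dots,h]$ with symmetric coefficients, let

$$T_A(h)=h-K^{-2}A_1^\top A(h).$$

The equation $h=tT_A(h)$ has a unique formal solution $h=\sum_{j\ge1}t^jh_j(A)$. Define the approximate root

$$Q(A)=\sum_{j=1}^{\ell}h_j(A).$$

With h₀ = 0, the coefficient $h_j$ is $h_{j-1}$ plus a sum of terms $-K^{-2}A_1^\top A_k[h_{j_1},\dots,h_{j_k}]$ with $j_1+\dots+j_k=j-1$. By induction, $h_j$ is a polynomial of degree at most 2j in the coefficients of A. Hence Q has degree at most L.

For any polynomial Q of degree at most L, define the grouped jackknife

$$Q^\sharp(W_1,\dots,W_L)=\frac1{L!}\sum_{\emptyset\ne S\subseteq\{1,\dots,L\}}(-1)^{L-|S|}|S|^L\,Q\Big(\frac1{|S|}\sum_{j\in S}W_j\Big).\tag{2}$$

The estimator $\check\theta$ is computed as follows.

1. Split the sample into 2L blocks whose sizes differ by at most one. Each half consists of L blocks.
2. Compute a pilot θ₀ from one half.
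3. For block j of the other half, let $W_j(h)$ be the degree-m Taylor polynomial at h = 0 of the block average of φ(Xᵢ;θ₀+h). Form $\theta_0+Q^\sharp(W_1,\dots,W_L)$.
4. Exchange the halves and average the two results.

If a pilot falls outside the domain of φ, define $\check\theta$ arbitrarily. Formula (2) uses fewer than $2^L=n^{O(1)}$ evaluations of Q.

### Main theorems

We say that the remainder *has rate* δₙ if $|M_n\rho_n|=O_P(\|M_n\|_F\,\delta_n)$ for every deterministic sequence of matrices Mₙ. Here ‖·‖_F is the Frobenius norm, and the number of rows may grow.

**Theorem 1.**

**(a) Analytic and Gevrey equations.** Fix B ≥ 1 and γ ≥ 0. Assume (H1), (P), and

$$\sup_{\theta\in\Theta}\|D^k\phi(X;\theta)\|_w\le B^{k+1}(k!)^{1+\gamma}\qquad\text{for all }k\ge0.$$

Take K = B² and m = ⌈log n⌉. If $p(\log n)^{2\gamma}=o(n)$, the remainder has rate $(\log n)^\gamma\sqrt p/n$. In particular, **in the analytic case γ = 0, conclusion (1) holds whenever p = o(n).**

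**(b) Finite smoothness.** Fix s ≥ 2. Assume H(s,1), (P) and p = o(n). Then the remainder has rate

$$\frac{\sqrt p}{n}+\Big(\frac pn\Big)^{s/2}.$$

In particular, (1) holds whenever $p=o(n^{1-1/s})$.

**(c) Affine equations.** Let φ(x;θ) = g(x) − H(x)θ, with $\|g(X)\|_w,\|H(X)\|_w\le B$, and assume (H1). Take both pilots equal to 0, m = 1 and K = B(1+2B/c). There are η, C > 0, depending only on B and c, such that whenever p ≤ ηn,

$$\|\rho_n\|_w\le \frac{C\sqrt p}{n},\qquad \|\check\theta-\theta^*\|_w\le \frac{C}{\sqrt n}.$$

For the converse, say that a model *forces remainder* δₙ if, for every estimator and all large n, some law in the model gives $P(|e_p^\top\rho_n|\ge\delta_n)\ge1/3$.

**Theorem 2.** Let p → ∞ with p ≤ n.

1. There is an affine i.i.d. model that forces remainder $\sqrt p/(5n)$. It satisfies the regularity assumptions of all three parts of Theorem 1, with γ = 0. In this model the ordinary root has remainder $(1+o_P(1))p/n$.
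2. For each s ≥ 2, there is an i.i.d. model satisfying H(s,1) and (P) that forces remainder $c_s(p/n)^{s/2}$, with $c_s>0$.
3. Allow independent, non-identically distributed observations, with expectations averaged over i as in [1]. Then an affine model satisfying the bounds in Theorem 1(c) forces remainder p/(4n).

### What is new

Theorem 1(a) takes the normality theorem of [1] from p² = o(n) to p = o(n), which is the exact threshold for the linear expansion. It goes beyond the exponent 2/3 of [3] and the range of every fixed-order bias bound.

The result is new even for least squares. Part (c) removes the factor log²n from [7], still under fourth moments. It also gives root-n estimation when p is a small constant multiple of n.

In part (b), the exponent is the one known for explicit functionals. We attain it for implicit roots, with the optimal remainder, directional second moments only, and no pilot for the Jacobian.

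Compared with [1], we change the estimator, assume more smoothness, and restrict heterogeneity of the data. Theorem 2 shows that each of these is necessary in some form to pass p² = o(n). Our estimator uses the bounds c and K, and its polynomial running time has an exponent depending on K/c. We do not claim that the logarithmic factor for γ > 0 is optimal.

## 3. A variance bound with no loss in the degree

Estimating polynomial approximations by U-statistics is a standard idea; see [4, 7, 8]. The difficulty is that the degree must grow with n, and the usual variance bound for the term of degree k loses factorial factors.

We avoid this loss as follows. The variance depends only on covariances, so we may replace the data by Gaussian vectors. We then use the classical Segal–Bargmann isometry to express it through values of the polynomial at a complex Gaussian vector. There Cauchy's inequality costs only a constant per degree.

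**Lemma 3.** Let 𝓑 be the complexification of a finite-dimensional real vector space, with any complex norm. Let $W_j=\mu+\xi_j$, 1 ≤ j ≤ L, be independent, real and square integrable, with common mean μ. Let G be a centered real Gaussian vector with the covariance of $\bar\xi=L^{-1}\sum_j\xi_j$. Suppose that, for all λ ∈ 𝓑\* and q ≥ 2,

$$(E|\lambda(G)|^2)^{1/2}\le\sigma\|\lambda\|_{\mathcal B^*},\qquad (E\|G\|_{\mathcal B}^q)^{1/q}\le\sigma\sqrt{p+q}.\tag{3}$$

Let Q: 𝓑 → ℂ be a polynomial of degree at most L, with |Q| ≤ b on the ball of radius ζ about μ. If σ²(p+L) ≤ ζ²/240, then

$$\big\|Q^\sharp(W_1,\dots,W_L)-Q(\mu)-DQ(\mu)[\bar\xi]\big\|_{L^2}\le C\,b\,\sigma^2\sqrt p/\zeta^2,$$

where C is universal.

*Proof.* Write $Q(\mu+x)=\sum_kq_k[x,\dots,x]$ with $q_k$ symmetric and k-linear. Formula (2) is the polarization identity for the homogeneous polynomial $(t,x)\mapsto t^LQ(\mu+x/t)$, evaluated at the points $(1,\xi_j)$. Therefore

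$$Q^\sharp=\sum_{k=0}^L\binom Lk^{-1}\sum_{|S|=k}q_k[(\xi_j)_{j\in S}].$$

The terms k = 0 and k = 1 are Q(μ) and $DQ(\mu)[\bar\xi]$. Terms with different S are orthogonal. The squared error is thus $\sum_{k=2}^LV_k$, where

$$V_k=\binom Lk^{-2}\sum_{|S|=k}E\big|q_k[(\xi_j)_{j\in S}]\big|^2.$$

*Gaussian replacement.* For independent centered real arguments, the second absolute moment of a multilinear form depends only on their covariances, and is linear in each covariance. Let G₁, G₂, … be independent copies of G. Expand $\operatorname{Cov}G=L^{-2}\sum_j\operatorname{Cov}\xi_j$ in each argument, and drop the nonnegative terms with a repeated index. This gives

$$E|q_k[G_1,\dots,G_k]|^2\ge L^{-2k}k!\sum_{|S|=k}E\big|q_k[(\xi_j)_{j\in S}]\big|^2.$$

Since $\binom Lk\ge(L/k)^k$ and $k^k\le e^kk!$,

$$V_k\le e^{2k}k!\,E|q_k[G_1,\dots,G_k]|^2.\tag{4}$$

*Absorbing the factorial.* Let $Z=(G'+iG'')/\sqrt2$, where G′ and G″ are further independent copies of G. Every symmetric j-linear form f satisfies

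$$E|f[Z,\dots,Z]|^2=j!\,E|f[G_1,\dots,G_j]|^2.\tag{5}$$

To see this, write $G=\sum g_iv_i$ and $Z=\sum z_iv_i$, with independent standard real Gaussians $g_i$ and standard complex Gaussians $z_i$. The monomials $z^\kappa$ are orthogonal, with $E|z^\kappa|^2=\kappa!$. Let $f_\kappa$ be f evaluated at the $v_i$ with multiplicities κ. Both sides of (5) then equal $\sum_{|\kappa|=j}(j!)^2|f_\kappa|^2/\kappa!$.

Apply (5) to the last k−1 arguments in (4). We obtain

$$V_k\le k\,e^{2k}E|q_k[G,Z,\dots,Z]|^2.$$

*Cauchy's inequality.* The coefficient of $t_1t_2^{k-1}$ in $Q(\mu+t_1x+t_2z)$ is $k\,q_k[x,z,\dots,z]$. For unit vectors x and z, integrate over |t₁| = |t₂| = ζ/2. By homogeneity,

$$k\,|q_k[x,z,\dots,z]|\le b(2/\zeta)^k\|x\|_{\mathcal B}\|z\|_{\mathcal B}^{k-1}.$$

Use the first bound in (3) conditionally on Z, and then the second with q = 2k−2. With y = (2eσ/ζ)², this yields

$$V_k\le b^2y^k\{4(p+k)\}^{k-1}.$$

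By assumption 4y(p+L) ≤ 1/2. Hence

$$\sum_{k=2}^LV_k\le4b^2y^2\sum_{k\ge2}(p+k)2^{2-k}\le Cb^2y^2p.\qquad∎$$

## 4. The correction at a fixed pilot

The next result requires only independent blocks with a common mean.

**Proposition 4.** Let Φ¹,…,Φᴸ be independent random Cᵐ maps on Θ with $ED^k\Phi^j=D^kF$ for 0 ≤ k ≤ m. Let $\bar\Phi$ be their average and put $\Delta=\bar\Phi-F$. Assume (H1), (H3), and, on Θ for 1 ≤ k ≤ m,

$$\|D^kF\|\le k!KR^{1-k},\qquad \|\Delta\|_w\le \frac{K'}{\sqrt n},\qquad \|D^k\Delta\|_w\le \frac{k!K'R^{1-k}}{\sqrt n}.$$

Fix θ₀ ∈ Θ. Put ε = |θ₀−θ\*| and Λ = 1+1/R, and let $W_j$ be the degree-m Taylor polynomial of Φʲ at θ₀.

There are η, C > 0, depending only on c, K and K′, such that if ε ≤ ηR and Λ²(p+log n) ≤ ηn, then

$$\big\|\theta_0+Q^\sharp(W_1,\dots,W_L)-\theta^*+J^{-1}\bar\Phi(\theta^*)\big\|_w\le C\Big\{\frac{R\Lambda^2\sqrt p}{n}+\frac{\Lambda\varepsilon}{\sqrt n}+R\Big(\frac\varepsilon R\Big)^s\Big\}.\tag{6}$$

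If the Φʲ are affine, only the first term on the right is needed. The constants do not depend on s or m.

*Proof.* **Step 1: a norm on polynomials.** Let 𝓑 be the space of polynomial maps ℂᵖ → ℂᵖ of degree at most m. Transposes are taken without conjugation. Put r = αR/64 and

$$\|A\|_{\mathcal B}=\frac{|A_0|}{r}+\sum_{k=1}^mkr^{k-1}\|A_k\|_{\mathbb C},$$

where $\|\cdot\|_{\mathbb C}$ is the operator norm over complex unit vectors. Then $\|DA(h)\|_{\mathbb C}\le\|A\|_{\mathcal B}$ for |h| ≤ r.

Splitting each argument into real and imaginary parts gives $\|T\|_{\mathbb C}\le2^{k/2}\|T\|$ for real k-linear T. For real matrices the two norms agree.

Let $\mu=EW_j$, the Taylor polynomial of F at θ₀. Then |μ₀| ≤ Kε and ‖μ₁‖ ≤ K. Moreover,

$$\|\mu_1-J\|\le \frac{2K\varepsilon}{R},\qquad \|D\mu(h)-\mu_1\|_{\mathbb C}\le K\sum_{k\ge2}k2^{k/2}\Big(\frac{|h|}R\Big)^{k-1}\le\frac{8K|h|}{R}\tag{7}$$

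for |h| ≤ R/4. The first bound follows from (H3) if m = 1, and from the bound on D²F otherwise.

For small η, the singular values of μ₁ lie in [c/2, K]. Thus $\|I-K^{-2}\mu_1^\top\mu_1\|\le1-4\alpha$.

**Step 2: Q approximates a holomorphic root.** Put ζ = αK/8, so that ζ < c/4. Suppose $\|A-\mu\|_{\mathcal B}\le\zeta$ and |h| ≤ r. By (7),

$$\|A_1-\mu_1\|_{\mathbb C}\le\zeta,\qquad \|D\mu(h)-\mu_1\|_{\mathbb C}\le\zeta,\qquad\|DA(h)-\mu_1\|_{\mathbb C}\le2\zeta.$$

Consequently, for small η,

$$\|DT_A(h)\|_{\mathbb C}\le1-4\alpha+5\zeta/K\le1-3\alpha,\qquad |T_A(0)|\le\frac2K(K\varepsilon+\zeta r)\le\alpha r.$$

For complex t with |t| ≤ 1+2α, the map $tT_A$ is therefore a contraction of the closed ball |h| ≤ r into itself, uniformly in (t,A). Its iterates from 0 are polynomials in (t,A) and converge uniformly. The fixed point h(t,A) is thus holomorphic in the interior and bounded by r. Its Taylor coefficients in t are the $h_j(A)$, so $|h_j(A)|\le r(1+\alpha)^{-j}$.

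Put Ψ(A) = h(1,A). Since A₁ is invertible, A(Ψ(A)) = 0. By the choice of ℓ,

$$|Q(A)-\Psi(A)|\le r/n,\qquad |Q(A)|\le2r.\tag{8}$$

The vector $h_*=\Psi(\mu)$ is real. Differentiating A(Ψ(A)) = 0 gives $D\Psi(\mu)[U]=-D\mu(h_*)^{-1}U(h_*)$ for U ∈ 𝓑. Cauchy's inequality and (8) then give

$$\big|DQ(\mu)[U]+D\mu(h_*)^{-1}U(h_*)\big|\le\frac{r}{n\zeta}\|U\|_{\mathcal B}.\tag{9}$$

**Step 3: verification of (3).** Here $\bar\xi$ is the Taylor polynomial of Δ. Let G be Gaussian with the same covariance, and denote its coefficients by $G_{(k)}$. Then $\|G_{(k)}\|_w\le w_k$, where $w_0=K'/\sqrt n$ and $w_k=K'R^{1-k}/\sqrt n$ for k ≥ 1.

The norm of 𝓑 is the supremum of |λ(A)| over the functionals

$$\lambda(A)=r^{-1}v_0^\top A_0+\sum_{k=1}^mkr^{k-1}v_k^\top A_k[u_{k1},\dots,u_{kk}],$$

where all vectors are complex unit vectors. This family is compact and invariant under multiplication by phases, so its convex hull is the dual unit ball. For each member of the family, splitting into real and imaginary parts gives

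$$\|\lambda(G)\|_{L^2}\le\frac{\sqrt2\,w_0}{r}+\sum_{k\ge1}kr^{k-1}2^{(k+1)/2}w_k\le \frac{C\Lambda}{\sqrt n}.$$

By convexity, this bound holds on the whole dual unit ball.

Next take a 1/(2k+2)-net of the real unit sphere with at most $(4k+5)^p$ points. It shows that $\|G_{(k)}\|$ is at most twice the largest absolute value of $(4k+5)^{p(k+1)}$ centered Gaussians, each with standard deviation at most $w_k$. A union bound gives

$$(E\|G_{(k)}\|^q)^{1/q}\le C(k+1)w_k\sqrt{p+q}.$$

Sum over k with the weights defining the norm. Since r ≤ R/4, the series is bounded independently of m. Thus (3) holds with $\sigma=C\Lambda/\sqrt n$.

**Step 4: applying Lemma 3.** We have L ≤ C(1+log n), so the dimension condition of Lemma 3 holds for small η. Apply the lemma to $a^\top Q$, for each real unit vector a, with b = 2r. Combining it with (8), (9) and the first bound in (3) gives

$$\big\|Q^\sharp-h_*+D\mu(h_*)^{-1}\bar\xi(h_*)\big\|_w\le CR\Lambda^2\sqrt p/n.\tag{10}$$

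In the affine case, $h_*=\theta^*-\theta_0$, $D\mu=J$ and $\bar\xi(h_*)=\bar\Phi(\theta^*)$, so the proof is complete.

**Step 5: the Taylor error.** Put v = θ\*−θ₀, so that |v| = ε ≤ r. Since F(θ\*) = 0, Taylor's theorem and (H3) give $|\mu(v)|\le KR(\varepsilon/R)^s$.

On the ball of radius r, Dμ is within c/4 of μ₁. Hence $|\mu(v)-\mu(h_*)|\ge(c/4)|v-h_*|$, and therefore

$$|h_*-v|\le (4K/c)R(\varepsilon/R)^s,\qquad |h_*|\le\min(C\varepsilon,R/4).$$

By (7), $\|D\mu(h_*)^{-1}-J^{-1}\|\le C\varepsilon/R$. Since $\bar\Phi(\theta^*)=\Delta(\theta^*)$, we also have $\|\bar\Phi(\theta^*)\|_w\le K'/\sqrt n$ and

$$\|\bar\xi(h_*)-\bar\Phi(\theta^*)\|_w\le\sum_{k\ge1}w_k|h_*|^k+\|\Delta(\theta_0)-\Delta(\theta^*)\|_w\le \frac{C\varepsilon}{\sqrt n}.$$

The last step integrates DΔ along the segment from θ₀ to θ\*. Substituting these bounds into (10) proves (6). ∎

## 5. Proof of Theorem 1

In each case we may assume n ≥ 2L. The block sizes then satisfy $n_j\ge n/(4L)$. Within a half, $\bar\Phi$ gives weight $1/(Ln_j)$ to each observation in block j, and the squared weights sum to at most 4/n. Under H(s,R), Proposition 4 therefore applies with K′ = 2K, conditionally on the other half.

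After averaging the two halves, the weights are $1/(2Ln_j)$. They differ from 1/n by at most 4L/n². Replacing the weighted score by Φₙ(θ\*) thus changes the remainder by at most $CLn^{-3/2}\le C'/n$ in ‖·‖_w.

To obtain rates, fix t and restrict each half's contribution to the event that its pilot lies in Θ and has error $\varepsilon\le t\sqrt{p/n}$. Sum the conditional second-moment bound (6) over the rows of Mₙ and use Chebyshev's inequality. By (P), the limiting upper probability of the excluded event tends to zero as t → ∞.

**(b)** With R = 1, the right side of (6) is $O(\sqrt p/n+(p/n)^{s/2})$.

**(a)** Put s = m+1 and $R=1/(2Bs^\gamma)$. For 1 ≤ k ≤ s we have $k!\le s^{k-1}$, so

$$\|D^k\phi\|_w\le k!\,K(2R)^{1-k}.$$

This gives (H2). The case k = m+1 gives (H3), because m+1 ≤ 2ᵐ.

The dimension assumption implies Λ²(p+log n)/n → 0 and ε/R → 0. Hence $(\varepsilon/R)^s\le e^{-s}\le1/n$ for large n. The right side of (6) is then $O(\sqrt p/(Rn))$, as claimed.

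**(c)** We have |θ\*| ≤ B/c. On Θ = {|θ| < 2B/c}, condition H(2,R) holds for every R, and the estimator does not depend on R. Choose a constant R so large that θ₀ = 0 is admissible in Proposition 4.

The condition 1 ≤ p ≤ ηn forces n ≥ 1/η. For small η it therefore implies the dimension condition of the proposition. The affine case of (6) gives the first bound. The second follows from $\|J^{-1}\Phi_n(\theta^*)\|_w\le K/(c\sqrt n)$. ∎

## 6. Pilots and applications

The following stochastic approximation bound is standard [9].

**Lemma 5.** Let 𝒞 ⊆ Θ be a known closed convex set containing θ\*. Suppose that on 𝒞,

$$\|\phi(X;\theta)\|_w\le K,\qquad(\theta-\theta^*)^\top F(\theta)\le-c|\theta-\theta^*|^2.$$

Then (P) holds.

*Proof.* Start anywhere in 𝒞, and let $\theta_t$ be the projection of $\theta_{t-1}+\phi(X_t;\theta_{t-1})/(ct)$ onto 𝒞. Put $e_t=E|\theta_t-\theta^*|^2$ and V = K²p/c². Then

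$$e_t\le(1-2/t)e_{t-1}+V/t^2.$$

So e₁ ≤ V, and induction gives $e_t\le V/t$. Each half has at least n/4 observations. ∎

**Least squares.** Let φ = Z(Y − Zᵀθ). Suppose that EY⁴ and $\sup_{|u|=1}E(u^\top Z)^4$ are bounded and that $EZZ^\top\succeq cI$. The Cauchy–Schwarz inequality verifies the assumptions of Theorem 1(c). No linear model is assumed. Thus p = o(n) suffices, compared with p³ = o(n) in [1] and p log²n = o(n) in [7]. Taking φ = v − ZZᵀθ with |v| = 1 covers bilinear forms of the precision matrix.

**Logistic regression.** Let $\phi=Z\{Y-\psi(Z^\top\theta)\}$, where $\psi(t)=1/(1+e^{-t})$ and Y ∈ [0,1] has an arbitrary conditional law. Assume |θ\*| ≤ B, $EZZ^\top\succeq cI$, and $\|u^\top Z\|_{L^q}\le B\sqrt q$ for all unit u and q ≥ 2. Then (1) holds whenever **p log n = o(n)**. This is equivalent to the condition p log p = o(n) that [1] requires for consistency alone.

To prove it, note that |ψ| ≤ 1 on the strip |Im z| ≤ π/2, so $|\psi^{(k)}|\le k!$ on ℝ. Hölder's inequality gives, for a constant B₁,

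$$\|D^k\phi\|_w\le k!\,(B\sqrt{2k+2})^{k+1}\le B_1^{k+1}(k!)^{3/2}.$$

For |θ| ≤ B and unit u,

$$-u^\top DF(\theta)u\ge\psi'(t)\big\{c-4B^2P(|Z^\top\theta|>t)^{1/2}\big\}.$$

For a large constant t, the right side is bounded below by a positive constant. This gives (H1), and Lemma 5 gives (P). Now apply Theorem 1(a) with γ = 1/2.

**Sparse equations.** Suppose that a selector, such as the penalized estimator of [1, Theorem 5] under a beta-min condition, recovers the support S of θ\* with probability tending to one. Apply our estimator to the equation restricted to the selected coordinates. On the event of correct selection, it equals the estimator that knows S. Theorem 1 therefore holds, in probability, with |S| in place of p whenever the restricted equation satisfies its assumptions. For comparison, [1, Corollary 4] requires |S| = o(√n).

**Time series.** Let the data be stationary and β-mixing, with $\sum_q\beta(q)^{1-2/\nu}$ uniformly bounded for some fixed ν > 2. Impose the moment assumptions in $L^\nu$ instead of L². Use consecutive blocks, discard the last g = ⌈√n⌉ observations of each, and compute the pilots from retained observations. Then the remainder rates of Theorem 1 hold with an added term $o(n^{-1/2})$.

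We use two standard facts [10]. First, the joint law of the retained blocks is within total variation distance 2Lβ(g) of the product of their laws, and this tends to zero. Second,

$$|\operatorname{Cov}(f(X_0),f(X_q))|\le C\beta(q)^{1-2/\nu}\|f(X_0)\|_{L^\nu}^2.$$

The second fact gives $\operatorname{Var}\sum_ia_if(X_i)\le C\|f(X_0)\|_{L^\nu}^2\sum_ia_i^2$. Hence Proposition 4 applies under the product law, and the first fact transfers its conclusion in probability. The final score weights satisfy $\sum_i(a_i-1/n)^2=O(Lg/n^2)=o(1/n)$, which accounts for the added term.

## 7. Proof of Theorem 2

Parts 1 and 2 adapt classical arguments for Gaussian means. Part 2 follows the bump constructions of [11] and [5]. Put d = p−1 and θ = (u,τ) ∈ ℝᵈ × ℝ, and let Θ be a sufficiently large fixed ball. Let T be the last coordinate of an arbitrary estimator.

**Part 1.** Let X ~ N(μ,I_d) with |μ| ≤ 1, and take

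$$\phi(x;u,\tau)=(x-u,\ x^\top u-\tau).\tag{11}$$

Then θ\* = (μ,|μ|²) and ‖J⁻¹‖ ≤ 1+|μ|, and all moment bounds hold with absolute constants. The last coordinate of the linear term $-J^{-1}\Phi_n(\theta^*)$ is $2\mu^\top(\bar X-\mu)$. The ordinary root $(\bar X,|\bar X|^2)$ serves as a pilot. Its remainder in the last coordinate is $|\bar X-\mu|^2=(1+o_P(1))p/n$.

Compare μ = 0 with the uniform prior on $\{\pm a\}^d$, where $a^2=1/(2n\sqrt d)$. Under μ = 0, the mixture likelihood ratio has second moment

$$\cosh(na^2)^d\le e^{1/8}.$$

The total variation distance is therefore less than 1/5. The two values of τ\* differ by $\sqrt d/(2n)$. So for some μ among these, $|T-\tau^*|\ge\sqrt d/(4n)$ with probability at least 2/5. The linear term has standard deviation $O(d^{1/4}/n)$, which is negligible in comparison.

**Part 2.** Put $\varrho=\frac14\sqrt{d/n}$. By the Gilbert–Varshamov bound, the cube $\{\pm1/(4\sqrt n)\}^d$ contains $N\ge e^{d/8}$ points $\mu_j$ at pairwise Hamming distance at least d/4. Their Euclidean distances are at least ϱ.

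Let $\mathcal L_j$ be the likelihood ratio of the sample under $N(\mu_j,I)$ against N(0,I). Then $E_0\mathcal L_j^2=e^{d/16}$. Averaging over independent random signs shows that there are fixed signs $\omega_j$ with

$$E_0\Big(\frac1N\sum_j\omega_j\mathcal L_j\Big)^2\le \frac{e^{d/16}}{N}\le e^{-d/16}.\tag{12}$$

Choose a smooth function χ that equals 1 near 0 and vanishes on [1/9,∞). Set

$$f(u)=\varrho^s\sum_j\omega_j\,\chi(|u-\mu_j|^2/\varrho^2),\qquad\phi(x;u,\tau)=(x-u,\ f(u)-\tau).$$

The bumps have disjoint supports, so $\|D^kf\|\le C_s\varrho^{s-k}$ for k ≤ m+1, with constants independent of d. It follows that

$$\|D^mf(u)-D^mf(u')\|\le C_s'\min\{\varrho^{s-m},\varrho^{s-m-1}|u-u'|\}\le C_s'|u-u'|^{s-m}.$$

Under $N(\mu_j,I)$ we have J = −I and $\tau^*=\omega_j\varrho^s$, and the last coordinate of the linear term is zero. Condition H(s,1) holds, and $(\bar X,f(\bar X))$ is a pilot.

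Let $\hat\omega\in\{\pm1\}$ be the sign of T. By (12), $N^{-1}\sum_jE_j[\omega_j\hat\omega]\le e^{-d/32}$. For some j, the sign is therefore wrong with probability at least 1/2 − o(1). On that event $|T-\tau^*|\ge\varrho^s$.

**Part 3.** Use (11) again and consider two experiments.

- In the first, the Xᵢ are i.i.d. N(0,2I). Then τ\* = 0, and the last coordinate of the linear term vanishes.
- In the second, draw μ₁,…,μₙ independently from N(0,I), regard them as fixed, and let Xᵢ ~ N(μᵢ,I) independently. Then $\tau^*=|\bar\mu|^2$.

The marginal law of the data is the same in both experiments. With probability tending to one,

$$\Big\|\frac1n\sum_i\mu_i\mu_i^\top\Big\|\le9,\qquad\frac{2d}{3n}\le|\bar\mu|^2\le\frac{2d}n,$$

by the standard bound on Gaussian matrix norms and chi-squared concentration. For such means, (H1) and the averaged moment bounds hold with absolute constants. The linear term $2\bar\mu^\top(\bar X-\bar\mu)$ is $O_P(\sqrt d/n)=o_P(d/n)$.

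If P(|T| ≥ d/(3n)) ≥ 1/2 under the common marginal law, the first experiment proves the claim. Otherwise, some choice of means satisfying the displayed bounds gives |T| < d/(3n) with probability at least 1/2 − o(1). On that event |T−τ\*| ≥ d/(3n), which proves the claim. ∎

## References

1. J. Gauss and T. Nagler. Asymptotics for estimating a diverging number of parameters — with and without sparsity. arXiv, 2024.
2. S. Portnoy. Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* 16, 1988.
3. L. Lin, F. Su, W. Mou, P. Ding and M. J. Wainwright. When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.
4. S. Bonhomme, K. Jochmans, W. K. Newey and M. Weidner. Higher-order Neyman orthogonality in moment-condition models. arXiv:2605.10842.
5. V. Koltchinskii and M. Zhilova. Efficient estimation of smooth functionals in Gaussian shift models. *Ann. Inst. H. Poincaré Probab. Statist.* 57, 2021.
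6. V. Koltchinskii and M. Li. Functional estimation in high-dimensional and infinite-dimensional models. arXiv:2310.16129.
7. W. Chang and A. K. Kuchibhotla. Sharp debiasing for smooth functional estimation in Banach spaces. arXiv:2604.01470.
8. N. Liu, C. Li, Y. Gu and L. Liu. Stabilized higher-order influence functions: statistical theory of a class of bilinear forms. arXiv:2607.04743.
9. A. Nemirovski, A. Juditsky, G. Lan and A. Shapiro. Robust stochastic approximation approach to stochastic programming. *SIAM J. Optim.* 19, 2009.
10. E. Rio. *Asymptotic Theory of Weakly Dependent Random Processes.* Springer, 2017.
11. A. Nemirovski. *Topics in Non-parametric Statistics.* Saint-Flour Lectures, Springer, 2000.
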